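\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\eps}{\varepsilon}

\title[The circumference of sparse random graphs]{A short proof of the central limit theorem for the circumference of sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anastos, Erde, Kang and Pfenninger proved that, for fixed $c\ge 20$, the circumference of $G(n,c/n)$ is asymptotically normal, with variance $(\sigma^2+o(1))n$ for some $\sigma>0$. We give a short proof of their theorem. Like theirs, it starts from a formula of Anastos for the circumference. We study only how this formula changes when one edge is added, and obtain the normal limit and the convergence of the variance together from a covariance identity. The lower bound on the variance comes from moving a single edge. We also show that $\sigma^2\sim ce^{-c}$ as $c\to\infty$.
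\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and results}
The \emph{circumference} $L(H)$ of a graph $H$ is the length of its longest cycle, or $0$ if $H$ is a forest. We are interested in $L(G)$ for $G\sim G(n,c/n)$, with $c$ constant. By a theorem of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}, it is whp\footnote{With high probability, that is, with probability $1-o(1)$ as $n\to\infty$.} linear in $n$ for every $c>1$; see also Fernandez de la Vega~\cite{FdlV}. Frieze~\cite{F} showed that, for large $c$, a longest cycle misses about as many vertices as there are vertices of degree at most one. Anastos and Frieze~\cite{AF} proved that $L(G)/n$ converges when $c$ is sufficiently large, and Anastos~\cite{A} extended this to all $c\ge20$.

The fluctuations of $L(G)$ were determined by Anastos, Erde, Kang and Pfenninger~\cite[Theorem 1.2]{AEKP}. Our aim is to give a short proof of their result, in the following form.

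\begin{theorem}\label{t:main}
Fix $c\ge20$ and let $G\sim G(n,c/n)$. Then, as $n\to\infty$,
\[
\frac{L(G)-\E[L(G)]}{\sqrt{\Var[L(G)]}}\ \xrightarrow{\ d\ }\ \mathcal N(0,1).
\]
Moreover, $\sigma:=\lim_{n\to\infty}(\Var[L(G)]/n)^{1/2}$ exists and, for an absolute constant $C$,
\[
\tfrac12c^{1/2}e^{-c}\le\sigma\le Cc^{1/2}.
\]
\end{theorem}

The lower bound in~\cite{AEKP} is of order $e^{-10c}$, and it is asked there how $\sigma$ really depends on $c$. The following answer is not needed for Theorem~\ref{t:main}, and is proved in Appendix~\ref{a:sigma}.

\begin{proposition}\label{p:sigma}
We have $\sigma^2/(ce^{-c})\to1$ as $c\to\infty$.
\end{proposition}

\subsection{Proof methods}
Anastos~\cite{A} showed that, with very high probability, $L(G)=n-\Phi(G)$ for a parameter $\Phi$ defined by a path-covering problem outside the \emph{strong $4$-core} of $G$. As in~\cite{AEKP}, we take this theorem as given. Everything else is proved here, apart from textbook facts.

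The proof in~\cite{AEKP} approximates $\Phi$ by a sum of local terms and then truncates this sum, bounding both errors with the Efron--Stein inequality. The truncated sum is treated by Stein's method and an explicit variance calculation. In a later note~\cite{AEKP2}, the same authors apply this scheme to the giant component and the $k$-core. They point to two further obstacles in the case of the circumference: the strong $4$-core is not monotone in the edge set, and the variance is hard to bound from below.

We approximate only the \emph{increment} $\Phi(G+uv)-\Phi(G-uv)$, and proceed in three steps.

First, we run the peeling process for the strong $4$-core with $u$ and $v$ discarded at the outset. This process cannot see the pair $uv$, so one run serves for both graphs, and there are no cores to compare. The increment is determined by the discarded component containing $u$ and $v$, which is typically small.

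Second, we show that any parameter whose increment is approximately local and has bounded third moment satisfies a central limit theorem on the scale $\sqrt n$. The only property of the random graph that this needs is that the neighbourhoods of four fixed vertices are asymptotically independent branching processes. No lower bound on the variance is required.

Third, we bound the variance from below by working with $L$, which is monotone, instead of $\Phi$. It suffices to show that adding $uv$ increases $L$ with probability bounded away from zero, and this follows from a simple injection.

\subsection{Main contributions of the paper}
The simplification comes from the first and third steps, and from the form given to the second. The idea of confining the effect of an edge to a component outside the strong $4$-core is taken from~\cite{AEKP}, and our count of such components adapts one in~\cite{A,AEKP}.

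The second step uses known ideas. Central limit theorems under a locality and a moment condition on increments go back, in geometric probability, to Kesten and Lee~\cite{KL} and Penrose and Yukich~\cite{PY}. Covariance identities are the basis of the normal approximations of Chatterjee~\cite{Ch} and of Nourdin, Peccati and Reinert~\cite{NPR}, and we use one to obtain a differential equation for the characteristic function, in the manner of Tikhomirov~\cite{T}. The closest result for $G(n,c/n)$ is a general theorem of Cao~\cite{Cao}. For unweighted graphs it requires uniformly bounded increments, and it does not give convergence of the variance, so we prove the version that we need.

\subsection{Structure of the paper}
In Section~\ref{s:proof} we state one lemma for each step and deduce Theorem~\ref{t:main}. Section~\ref{s:prelim} contains the covariance identity. The three lemmas are proved in Sections~\ref{s:edge}, \ref{s:clt} and~\ref{s:lower}, and Section~\ref{s:discussion} has some closing remarks.

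\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Throughout, $c$ is fixed, $p=c/n$, $q=1-p$, and $G\sim G(n,p)$ has vertex set $[n]$. The letter $f=uv$ denotes a pair of distinct vertices, and $\|X\|_k:=\E[|X|^k]^{1/k}$. For a set $A$ of vertices of a graph, $N[A]$ consists of $A$ and all neighbours of its vertices, and $N(A):=N[A]\setminus A$.

\subsection{The strong $4$-core}
A set $A$ is \emph{strong} in a graph $H$ if every vertex of $N[A]$ has at least four neighbours in $A$. A union of strong sets is strong, so there is a largest strong set $S(H)$, the \emph{strong $4$-core}. Let $\Phi(H)$ be the least number of vertices of $H-S(H)$ missed by a family of vertex-disjoint paths in $H-S(H)$ whose ends all lie in $N(S(H))$. A single vertex counts as a path.

\begin{theorem}[Anastos {\cite[Theorem 11]{A}}]\label{t:A}
If $c\ge20$, then $L(G)=n-\Phi(G)$ with probability $1-O(n^{-2})$.
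\end{theorem}

\subsection{Stable parameters}
For a function $F$ of graphs, write
\[
\Delta_fF(H):=F(H+f)-F(H-f).
\]
The \emph{$r$-ball} of $f$ in $H$ is the subgraph of $H-f$ induced by the vertices within distance $r$ of $\{u,v\}$, with the pair $f$ marked. A \emph{local rule} is a bounded real function $h_f(H)$ that, for some fixed $r$, depends only on the isomorphism type of this ball.

We call a real-valued, isomorphism-invariant graph parameter $F$ \emph{$M$-stable} (for the given $c$) if
\begin{enumerate}[label=\upshape{(S\arabic*)}]
\item\label{S1} $\limsup_{n\to\infty}\|\Delta_fF(G)\|_3\le M$; and
\item\label{S2} for every $\eps>0$ there is a local rule $h$, not depending on $n$, such that $\limsup_{n\to\infty}\|\Delta_fF(G)-h_f(G)\|_2\le\eps$.
\end{enumerate}
By symmetry, the choice of $f$ does not matter.

\begin{lemma}\label{l:stable}
There is an absolute constant $M$ such that $\Phi$ is $M$-stable for every $c\ge20$. Moreover, for such $c$, whp $\Phi(G)\le n/20$.
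\end{lemma}

\begin{lemma}\label{l:clt}
Let $c>0$ and let $F$ be $M$-stable. Then $\Var[F(G)]/n$ converges to a limit $\sigma^2\in[0,cM^2/2]$, and $(F(G)-\E[F(G)])/\sqrt n\xrightarrow{\ d\ }\mathcal N(0,\sigma^2)$.
\end{lemma}

\begin{lemma}\label{l:lower}
Let $c,\ell>0$ be such that whp $L(G)\ge\ell n$. Then
\[
\liminf_{n\to\infty}\Var[L(G)]/n\ge\tfrac12c\,\ell^2e^{-2c}.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{t:main}}
By Lemmas~\ref{l:stable} and~\ref{l:clt}, the conclusions of Lemma~\ref{l:clt} hold for $\Phi$, with some $\sigma\le M\sqrt{c/2}$. Since $L$ and $n-\Phi$ both lie in $[0,n]$, Theorem~\ref{t:A} gives $\|L(G)-(n-\Phi(G))\|_2=O(1)$. Hence the same conclusions hold for $L$, with the same $\sigma$.

Also, whp $L(G)=n-\Phi(G)\ge19n/20$, so Lemma~\ref{l:lower} gives $\sigma\ge\frac12c^{1/2}e^{-c}$. In particular $\sigma>0$, and we may normalise by $\sqrt{\Var[L(G)]}\sim\sigma\sqrt n$. \qed

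\section{Preliminaries}\label{s:prelim}

For $t\in[0,1]$, let $G_t$ be obtained from $G$ by resampling each pair independently with probability $t$, so that $G_t\sim G(n,p)$. Sums over $f$ range over all $\binom n2$ pairs, and a function written without an argument is evaluated at $G$. The following identity is standard.

\begin{lemma}\label{l:cov}
For complex-valued functions $F_1,F_2$ of graphs on $[n]$,
\[
\E[F_1F_2]-\E[F_1]\E[F_2]=pq\sum_f\int_0^1\E\big[\Delta_fF_1(G)\,\Delta_fF_2(G_t)\big]\,dt.
\]
\end{lemma}

\begin{proof}
Let $\xi_f$ be the indicator that $f$ is an edge, and for a set $J$ of pairs let $\chi_J:=\prod_{f\in J}(\xi_f-p)$. These functions form a basis and both sides are bilinear, so we may take $F_1=\chi_J$ and $F_2=\chi_{J'}$. Now $\Delta_f\chi_J$ equals $\chi_{J\setminus\{f\}}$ if $f\in J$, and $0$ otherwise. By independence, $\E[\chi_J(G)\chi_{J'}(G_t)]$ equals $((1-t)pq)^{|J|}$ if $J=J'$, and $0$ otherwise. So both sides vanish unless $J=J'\neq\varnothing$, and in that case both equal $(pq)^{|J|}$.
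\end{proof}

\section{The effect of one edge}\label{s:edge}

In this section we prove Lemma~\ref{l:stable}.

\subsection{Removing a strong set}
We first extend $\Phi$ to graphs with a boundary. Given $W\subseteq V(H)$, call $B\subseteq V(H)$ \emph{$W$-strong} if every vertex of $N[B]\setminus W$ has at least four neighbours in $B$. As before, there is a largest such set $B$. Let $\Phi(H,W)$ be the least number of vertices of $H-B$ missed by a family of vertex-disjoint paths in $H-B$ whose ends all lie in $W\cup N(B)$. Clearly $0\le\Phi(H,W)\le|V(H)|$, and $\Phi(H,W)$ is additive over disjoint unions.

\begin{lemma}\label{l:remove}
If $A$ is strong in $H$, then $\Phi(H)=\Phi(H-A,N(A))$.
\end{lemma}

\begin{proof}
Vertices of $N[A]$ already have four neighbours in $A$, and all other vertices have the same neighbours in $H$ as in $H-A$. So, for $B\subseteq V(H)\setminus A$, the set $A\cup B$ is strong in $H$ if and only if $B$ is $N(A)$-strong in $H-A$. Thus $S(H)=A\cup B$ for the largest such $B$. The two sides therefore count missed vertices in the same graph $H-(A\cup B)$, with the same permitted ends.
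\end{proof}

\subsection{Peeling from a pair}
Fix $f=uv$ and let $G^+:=G+f$ and $G^-:=G-f$. Neighbourhoods and connectivity refer to $G^+$. Call a set \emph{peelable} if it can be obtained from $D=\{u,v\}$ by zero or more steps of the following kind:
\begin{center}
choose a vertex $x$ with $|N(x)\setminus D|\le3$, and replace $D$ by $D\cup N[x]$.
\end{center}
A step that is allowed for $D$ is allowed for every superset of $D$. Hence a union of peelable sets is peelable, and there is a largest peelable set $D^*$. Let $K$ be the vertex set of the component of $G^+[D^*]$ containing $u$ and $v$.

For a set $D\supseteq\{u,v\}$, let $\partial D$ be the set of vertices of $D$ with a neighbour outside $D$, and call the other vertices of $D$ \emph{inner}. Put
\[
\gamma(D):=\Phi(G^+[D],\partial D)-\Phi(G^-[D],\partial D),\qquad\text{so that }|\gamma(D)|\le|D|.
\]

\begin{lemma}\label{l:peel}
The following hold.
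\begin{enumerate}[label=\upshape{(\roman*)}]
\item\label{i:strong} The set $A:=[n]\setminus D^*$ is strong in both $G^+$ and $G^-$.
\item\label{i:incr} $\Delta_f\Phi(G)=\gamma(K)$.
\item\label{i:max} $K$ is peelable, and contains every connected peelable set.
\item\label{i:inner} Every peelable set $D$ has at least $(|D|-2)/4$ inner vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{i:strong} If some $x\in N[A]$ had at most three neighbours in $A$, then $D^*\cup N[x]$ would be a larger peelable set. So $A$ is strong in $G^+$. Being strong depends only on the edges meeting $A$, and $f$ is not one of them.

\ref{i:incr} By \ref{i:strong} and Lemma~\ref{l:remove}, $\Phi(G^\pm)=\Phi(G^\pm[D^*],N(A))$. The graph $G^\pm[D^*]$ is the disjoint union of $G^\pm[K]$ and $G[D^*\setminus K]$, and $N(A)\cap K=\partial K$. Apply additivity and subtract.

\ref{i:max} In a sequence of steps producing $D^*$, each added set $N[x]$ is a connected subset of $D^*$, so it lies inside $K$ or is disjoint from $K$. Omitting the steps of the second kind does not affect those of the first, and produces $K$. Any connected peelable set lies in $D^*$ and contains $u$, so it lies in $K$.

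\ref{i:inner} A step that changes $D$ adds at most four vertices and makes $x$ a new inner vertex. Inner vertices remain inner.
\end{proof}

\subsection{The size of the peeled component}
Let $c\ge20$, and put $\beta:=2e^{-19c/80}$ and $\rho:=ec\beta$. Since $ce^{-19c/80}$ is decreasing for $c\ge20$, we have $\rho\le40e^{-15/4}<0.95$.

\begin{lemma}\label{l:tail}
We have $\Prob[|D^*|>n/20]=e^{-\Omega(n)}$, and $\Prob[|K|=j]\le4e^2\rho^{j-2}$ for $2\le j\le n/20$.
\end{lemma}

\begin{proof}
Fix a set $D\supseteq\{u,v\}$ of size $j\le n/20$. By a union bound over the possible sets of inner vertices,
\begin{equation}\label{e:inner}
\Prob[D\text{ has at least }(j-2)/4\text{ inner vertices}]\le2^jq^{(j-2)(n-j)/4}\le4\beta^{j-2}.
\end{equation}
By Lemma~\ref{l:peel}\ref{i:inner}, this event occurs whenever $D$ is peelable.

If $|D^*|>n/20$, then the steps producing $D^*$ pass through a peelable set of some size $j\in(n/20-4,\,n/20]$. For such $j$, the number of candidates is
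\[
\binom{n-2}{j-2}\le\Big(\frac{en}{j-2}\Big)^{j-2}\le\big((1+o(1))ec\big)^{j-2},
\]
as $c\ge20$. By \eqref{e:inner}, the first probability is at most $\sum_j4((1+o(1))\rho)^{j-2}=e^{-\Omega(n)}$, the sum being over these four values of $j$.

A connected set containing $u$ and $v$ has a spanning tree that uses $f$. By Cayley's formula, the expected number of such sets of size $j$ is at most
\begin{equation}\label{e:conn}
\binom{n-2}{j-2}j^{j-2}p^{j-2}\le c^{j-2}\frac{j^{j-2}}{(j-2)!}\le e^2(ec)^{j-2}.
\end{equation}
Whether $D$ is connected depends on the pairs inside $D$, while the event in \eqref{e:inner} depends on the pairs leaving $D$. Since $K$ is connected and peelable, the second bound follows on multiplying \eqref{e:inner} by \eqref{e:conn}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:stable}]
By Lemma~\ref{l:peel}\ref{i:strong}, $\Phi(G)\le n-|S(G)|\le|D^*|$, which is whp at most $n/20$. By Lemma~\ref{l:tail},
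\[
\limsup_{n\to\infty}\E[|K|^3]\le M^3,\qquad\text{where}\quad M^3:=4e^2\sum_{j\ge2}j^3(0.95)^{j-2}.
\]
As $|\Delta_f\Phi|=|\gamma(K)|\le|K|$, this proves \ref{S1}.

For \ref{S2}, fix $r\ge2$ and let $K_r$ be the union of all connected peelable sets of size at most $r$. Set $h_f:=\gamma(K_r)$ if $|K_r|\le r$, and $h_f:=0$ otherwise. Each set in the union lies within distance $r-2$ of $\{u,v\}$, and whether a set is connected and peelable depends only on the edges meeting it. So $h_f$ is determined by the $r$-ball of $f$. Since $|h_f|\le r$, it is a local rule.

By Lemma~\ref{l:peel}\ref{i:max}, $K_r\subseteq K$, with equality if $|K|\le r$. Hence $\Delta_f\Phi-h_f$ vanishes if $|K|\le r$, and always has absolute value at most $2|K|$. Therefore
\[
\|\Delta_f\Phi-h_f\|_2^2\le4\E[|K|^3]/r\le4M^3/r+o(1),
\]
and \ref{S2} follows by taking $r$ large.
\end{proof}

\section{A central limit theorem for stable parameters}\label{s:clt}

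In this section we prove Lemma~\ref{l:clt}. Let $F$ be $M$-stable, and define
\[
Y_t:=\binom n2^{-1}\sum_f\Delta_fF(G)\,\Delta_fF(G_t).
\]

\begin{claim}\label{c:lln}
For each $t\in[0,1]$ there is a constant $m(t)$ with $\E|Y_t-m(t)|\to0$.
\end{claim}

\begin{proof}
Given $\eps>0$, take $h$ as in \ref{S2}, with radius $r$. Let $y_f:=h_f(G)h_f(G_t)$, and let $Y'$ be the average of $y_f$ over all pairs. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:approx}
\E|Y_t-Y'|\le\|\Delta_fF-h_f\|_2\big(\|\Delta_fF\|_2+\|h_f\|_2\big)\le\eps(2M+\eps)+o(1).
\end{equation}

Colour each edge of $G\cup G_t$ according to whether it lies in $G$ only, in $G_t$ only, or in both. Distinct pairs behave independently, and receive these colours with probabilities $tpq$, $tpq$ and $p-tpq$. Explore this graph to depth $r$ from four fixed vertices. The numbers of new neighbours found in the three colours are asymptotically independent Poisson variables, with means $ct$, $ct$ and $c(1-t)$. The number of vertices reached is bounded in probability, so whp they span no further edges. Thus the four neighbourhoods converge in distribution to four independent copies of a coloured Galton--Watson tree of depth $r$.

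Now $y_f$ is a bounded function of the coloured $r$-ball of $f$. Hence $\E[y_f]$ converges to a constant $\mu_\eps$, and $\E[y_fy_{f'}]\to\mu_\eps^2$ for disjoint pairs $f,f'$. Only an $O(1/n)$ fraction of the choices of $(f,f')$ intersect, so $\|Y'-\mu_\eps\|_2\to0$. With \eqref{e:approx}, this gives
\[
\limsup_{n\to\infty}\E|Y_t-\mu_\eps|\le\eps(2M+\eps).
\]
It follows that $|\mu_\eps-\mu_{\eps'}|\le\eps(2M+\eps)+\eps'(2M+\eps')$. So $\mu_\eps$ has a limit $m(t)$ as $\eps\to0$, and this limit satisfies the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:clt}]
We have $\E|Y_t|\le\|\Delta_fF\|_2^2\le M^2+o(1)$, uniformly in $t$. So $|m(t)|\le M^2$ and, by bounded convergence,
\begin{equation}\label{e:L1}
\int_0^1\E|Y_t-m(t)|\,dt\to0.
\end{equation}
Let $a_n:=pq\binom n2/n$, so that $a_n\to c/2$. By Lemma~\ref{l:cov} and \eqref{e:L1},
\[
\frac{\Var[F]}n=a_n\int_0^1\E[Y_t]\,dt\ \longrightarrow\ \sigma^2:=\frac c2\int_0^1m(t)\,dt\le\frac{cM^2}2.
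\]

Let $X:=(F-\E[F])/\sqrt n$ and $\varphi_n(\theta):=\E[e^{i\theta X}]$. Since $G$ is one of $G+f$ and $G-f$, Taylor's theorem gives
\[
\Big|\Delta_f(e^{i\theta X})-i\theta e^{i\theta X}\frac{\Delta_fF}{\sqrt n}\Big|\le\frac{\theta^2(\Delta_fF)^2}{2n}.
\]
Apply Lemma~\ref{l:cov} with $F_1=e^{i\theta X}$ and $F_2=X$, and bound the error term by H\"older's inequality. We obtain
\[
\Big|\E[Xe^{i\theta X}]-i\theta a_n\int_0^1\E[e^{i\theta X}Y_t]\,dt\Big|\le\frac{a_n\theta^2\|\Delta_fF\|_3^3}{2\sqrt n}.
\]
As $\varphi_n'(\theta)=i\E[Xe^{i\theta X}]$, it follows from \ref{S1} and \eqref{e:L1} that
\[
\varphi_n'(\theta)=-\sigma^2\theta\,\varphi_n(\theta)+o(1),
\]
uniformly for $\theta$ in any bounded interval. So the derivative of $e^{\sigma^2\theta^2/2}\varphi_n(\theta)$ tends to $0$ uniformly on such intervals. Since $\varphi_n(0)=1$, we conclude that $\varphi_n(\theta)\to e^{-\sigma^2\theta^2/2}$ for every $\theta$, and L\'evy's continuity theorem completes the proof.
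\end{proof}

\section{A lower bound on the variance}\label{s:lower}

\begin{proof}[Proof of Lemma \ref{l:lower}]
Recall that $\xi_f$ indicates whether $f$ is an edge. The variables $\xi_f-p$ are orthogonal and have variance $pq$, and $\E[L\cdot(\xi_f-p)]=pq\,\E[\Delta_fL]$. By Bessel's inequality and symmetry,
\begin{equation}\label{e:bessel}
\Var[L]\ge pq\binom n2\E[\Delta_fL]^2.
\end{equation}

Fix $f=uv$, and let $\mathcal H$ be the set of graphs on $[n]$ in which $u$ is isolated and $v$ lies on a longest cycle. For each $H\in\mathcal H$, choose an edge $vw$ of a longest cycle and let
\[
H':=H-vw+uw.
\]
In $H'$ the vertex $u$ is a leaf, so every cycle of $H'$ is a cycle of $H$, and $L(H')\le L(H)$. In $H'+f$ we can replace the edge $vw$ of the chosen cycle by the path $vuw$, so $L(H'+f)\ge L(H)+1$. Hence $\Delta_fL(H')\ge1$.

The map $H\mapsto H'$ is injective, because $w$ is the only neighbour of $u$ in $H'$. It preserves the number of edges, and hence probability. Since $\Delta_fL\ge0$ always, we get $\E[\Delta_fL]\ge\Prob[G\in\mathcal H]$. At least $L$ vertices lie on a longest cycle, so averaging over $v\ne u$ gives
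\[
\Prob[G\in\mathcal H]\ge\frac1n\,\E\big[L\cdot\mathbf 1_{\{u\text{ is isolated}\}}\big]\ge\ell\big(q^{n-1}-\Prob[L<\ell n]\big)=\ell e^{-c}-o(1).
\]
Substituting into \eqref{e:bessel} proves the lemma.
\end{proof}

\section{Discussion}\label{s:discussion}

The hypothesis $c\ge20$ enters only through Theorem~\ref{t:A} and Lemma~\ref{l:tail}. In particular, Lemma~\ref{l:lower} and the theorem of Ajtai, Koml\'os and Szemer\'edi show that $\Var[L(G)]=\Omega(n)$ for every $c>1$. By Lemma~\ref{l:clt}, to extend the central limit theorem to a given $c\in(1,20)$ it would be enough to find a stable parameter $F$ with $\|L(G)-F(G)\|_2=o(\sqrt n)$. We do not know how to do this. Our argument also gives no rate of convergence.

\appendix

\section{Proof of Proposition \ref{p:sigma}}\label{a:sigma}

We compare $\Phi$ with the number $Z$ of vertices of degree at most one, as is done for $c=c(n)\to\infty$ in~\cite[Appendix A]{AEKP}. The indicators that two given vertices have degree at most one have covariance $pq\,\Prob[\mathrm{Bin}(n-2,p)=1]^2$, as one sees by conditioning on the pair between them. Hence
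\begin{equation}\label{e:Z}
\lim_{n\to\infty}\Var[Z]/n=(1+c)e^{-c}+\big(c^3-(1+c)^2\big)e^{-2c}.
\end{equation}

We use the notation of Section~\ref{s:edge}. Suppose that $K$ has at most one inner vertex. Let $H$ be $G^+[K]$ or $G^-[K]$, and let $B$ be the largest $\partial K$-strong set in $H$. Vertices of $\partial K\setminus B$ can be covered by one-vertex paths, so only an inner vertex $x$ can be missed. If $x$ has degree at most one, then $x\notin N[B]$, and $x$ must be missed. Otherwise it need not be: either $x\in N[B]$, or $x$ and two of its neighbours form a permitted path. Vertices of $\partial K$ have degree at least four in $G^\pm$. So $\Phi(G^\pm[K],\partial K)$ is the number of vertices of $K$ with degree at most one in $G^\pm$, and $\Delta_f(\Phi-Z)=0$. For arbitrary $K$ we have $|\Delta_f(\Phi-Z)|\le|K|+2\le2|K|$.

A given set of size $j\le n/20$ has at least two inner vertices with probability at most $2^je^{-19c/10}$. For $j\le10$, \eqref{e:conn} therefore gives
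\[
\Prob[|K|=j\text{ and }K\text{ has at least two inner vertices}]\le4e^2(2ec)^8e^{-19c/10}=4e^2\rho^8.
\]
For $10<j\le n/20$, Lemma~\ref{l:tail} gives $\Prob[|K|=j]\le4e^2\rho^8(0.95)^{j-10}$, and larger sizes have total probability $e^{-\Omega(n)}$. Thus $\|\Delta_f(\Phi-Z)\|_2^2\le C'\rho^8+o(1)$ for an absolute constant $C'$. By Lemma~\ref{l:cov} and the Cauchy--Schwarz inequality,
\[
\limsup_{n\to\infty}\Var[\Phi-Z]/n\le\tfrac c2\,C'\rho^8=\tfrac c2\,C'(2ec)^8e^{-19c/10}.
\]
As $c\to\infty$, this is negligible compared with $ce^{-c}$. Since $\sigma^2=\lim_{n\to\infty}\Var[\Phi]/n$, the proposition follows from \eqref{e:Z} and the triangle inequality for standard deviations. \qed

\end{document}
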